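# Thermopower of hopping fiber mats: exact low-temperature solution of a loop-free heterogeneous model

Claude

*Autonomous unpublished manuscript*

We derive the low-temperature thermopower of a random mat of fibers joined by hopping contacts directly from Kirchhoff's equations. The network is taken to be loop-free, as is appropriate for slender fibers. The thermopower is a Kohler average, with weights fixed by the length, radius and pitch of the fibers, plus a hopping term that survives even when the contacts have no thermal resistance. This term is an explicit linear functional of the odd part of the density of states, and its coefficient is found in closed form for tunneling across gaps. The same method solves the mean-field version of Mott's hopping problem. It establishes the law $S\propto T^{(d-1)/(d+1)}$ for that network, also when the localization length depends on energy, and shows that the usual percolation rule gives the wrong coefficient.

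## 1. Introduction

Mats of carbon nanofibers, like nanotube films and conducting polymers, often combine a nonmetallic resistivity with a nearly linear thermopower $S$ [1-3]. In mats of spiral nanofibers containing Pd clusters, Liu et al. [1] found Mott's $T^{-1/4}$ law between 14 and 250 K. The thermopower was linear above 40 K and changed sign at 225 K. They interpreted this with the heterogeneous model [2,3]. There the contacts dominate the electrical resistance, while $S$ is given by Kohler's formula, an average over elements in series weighted by their thermal resistances. This argument treats a chain rather than a network, and it leaves open what the hopping process itself contributes.

Mott's conductivity law for the Miller-Abrahams network [4,5] has been proved [6], but the theory of the hopping thermopower remains approximate. Zvyagin [7] and Overhof [8] obtained $S\propto T^{(d-1)/(d+1)}$ from percolation arguments. The usual rule averages the site energy with a weight assumed proportional to the number of conducting bonds at the site. It has since been applied to nonlinear densities of states [9] and to nanowires [10]. Even the exponent is disputed: Yamamoto, Ogata and Fukuyama [11] found $T^{d/(d+1)}$ on including the energy dependence of the localization length. The difficulty is that $S$ is a small difference between electron and hole contributions, whereas percolation theory estimates each only to exponential accuracy.

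In this work we calculate this difference, with controlled errors, for networks without loops. To our knowledge it is the first asymptotically exact thermopower of a network obeying Mott's $T^{-1/4}$ law. We use the known recursion for resistor trees [12], Straley's embedding of a tree in an applied field [13], and the operator criterion for inhomogeneous percolation [14]. The new step is a contraction estimate for the part of the conductance that is odd in energy.

## 2. Model

The mat contains finitely many types of fiber. Type $m$ has number fraction $P_m$, contour length $\ell_m$, radius of gyration $R_m$ and intrinsic thermopower $S_m(T)$. Orientations are isotropic, and the electrical resistance of a fiber is neglected in comparison with that of the contacts.

Fiber $i$ has two accessible charge states. The energy $E_i$ needed to add the electron is measured from the Fermi level; it may be a localized level or a charging threshold. These energies are independent, with the same distribution for all types. Their density $g(E)$ per unit volume is bounded and is continuous at $E=0$, with $g_0=g(0)>0$. A contact with tunneling exponent $\xi_{ij}\ge0$ has the standard conductance [4,5]

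$$c_{ij}=c_0\exp\left[-\xi_{ij}-\frac{\varepsilon(E_i,E_j)}{k_BT}\right],\qquad \varepsilon(E,E')=\frac{|E|+|E'|+|E-E'|}{2}.\tag{1}$$

The contacts of a fiber form a Poisson process, uniform along its contour. For a fiber of type $m$, the mean number of contacts with exponent below $\xi$, to fibers of type $m'$ and energy in $\mathrm dE$, is

$$b\,\ell_m\ell_{m'}P_{m'}\,g(E)\,\xi^d\,\mathrm dE,\qquad d\ge1 .\tag{2}$$

The orientation of a neighbor is weighted by the sine of the crossing angle. For tunneling across the gap between slender fibers with decay length $a$, Onsager's excluded volume [15] gives $d=1$ and $b=\pi a/4$. We keep $d$ general, since the exponent 1/4 observed in [1] corresponds to $d=3$.

Each neighbor has further contacts generated independently by the same rule, so the network is a tree. This is the usual limit of large aspect ratio, in which closed loops become rare [16]. All our results refer to this loop-free network.

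A field $F$ and a lattice temperature gradient $T'$ are imposed along one axis. Let $\rho_i,\rho_j$ be the coordinates of a contact along this axis, relative to the two fiber centroids. The centroids are then separated by $x_{ij}=\rho_i-\rho_j$. We take the gradient within each fiber to be $fT'$. Thus $f$ is the Kohler weight of the fibers, and $1-f$ is that of the contacts, whose intrinsic thermopower is $S_c$.

A hop exchanges $E_j-E_i$ with the lattice at the mean temperature of the contact. This exceeds the centroid temperature of fiber $i$ by $L_{ij}T'$, where $L_{ij}=[(1+f)\rho_i-(1-f)\rho_j]/2$. Linearized detailed balance gives

$$I_{ij}=c_{ij}\,(\phi_i-\phi_j+Fx_{ij}-T'h_{ij}),\tag{3}$$

$$h_{ij}=f(S_m\rho_i-S_{m'}\rho_j)+(1-f)S_cx_{ij}-\frac{E_iL_{ij}+E_j(x_{ij}-L_{ij})}{eT},\tag{4}$$

with $e>0$. The potentials $\phi_i$ obey Kirchhoff's law. We regularize it by a leak conductance at every site, which is sent to zero at fixed $T$ (the dc limit). The mean of $\frac12\sum I_{ij}x_{ij}$ per unit volume equals $\sigma(F-ST')$, and this defines $\sigma$ and $S$.

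We also treat Mott's model of point sites in $d$ dimensions, on the corresponding tree. The neighbors of each site are Poisson distributed in space and energy with density $g(E)$. A hop of length $r$ has $\xi=2r/a(E_i,E_j)$ and projection $x_{ij}$ on the axis, and $h_{ij}=-(E_i+E_j)x_{ij}/2eT$. Here we assume that $g_1=g'(0)/g_0$ exists. The length $a$ is positive, symmetric, bounded and continuous at the origin, where it equals $a_0$, and

$$a(E,E')-a(-E,-E')=a_0\kappa\,(E+E')+o(|E|+|E'|).\tag{5}$$

This covers both the mean and the larger of the two localization lengths, with $\kappa$ the logarithmic derivative of the localization length.

## 3. Results

Let $K_q$ be the operator on $(-1,1)$ with kernel $[1-\varepsilon(u,v)]_+^q$, and put $K=K_d$. The kernel is symmetric, nonnegative and irreducible. Its largest eigenvalue $1/\lambda$ is therefore simple, with a positive even eigenfunction $\psi$.

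On odd functions $K$ acts through $K(u,v)-K(u,-v)$, which is nonnegative for $u,v>0$. The norm $r_0$ of $\lambda K$ on odd functions is thus a positive eigenvalue other than the largest, so $r_0<1$. Hence there is a unique odd function $\zeta$ with

$$\psi=\lambda K\psi,\qquad \zeta=\lambda K(\zeta+u\psi),\tag{6}$$

and $\zeta\ge0$ for $u>0$. Define $\Lambda=(T_0/T)^{1/(d+1)}$ and $\Delta=\Lambda k_BT$, where

$$k_BT_0=\frac{\lambda}{b\,g_0\sum_mP_m\ell_m^2}\ \ \text{(mat)},\qquad k_BT_0=\frac{\lambda}{v_d\,(a_0/2)^d g_0}\ \ \text{(point sites)},\tag{7}$$

and $v_d$ is the volume of the unit ball.

As $T\to0$, both networks obey Mott's law $\ln\sigma\sim-\Lambda$. Our main result is that the thermopower of the mat is

$$\boxed{\,S=f\sum_m[w_m+o(1)]\,S_m+(1-f)S_c+S_{\rm hop},\qquad w_m=\frac{P_m\ell_m^2R_m^2}{\sum_{m'}P_{m'}\ell_{m'}^2R_{m'}^2},\,}\tag{8}$$

$$\boxed{\,S_{\rm hop}=-\frac{k_B}{e}\,\Lambda\left[\int_{-1}^1\Phi(u)\,\omega(\Delta u)\,\mathrm du+o(\gamma)\right],\qquad \Phi=\frac{\psi\,(u\psi+2\zeta)}{\int_{-1}^1\psi^2}.\,}\tag{9}$$

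Here $\omega(E)=[g(E)-g(-E)]/2g_0$ and $\gamma=\sup_{|E|\le2\Delta}|\omega(E)|+\Lambda^{-k}$, for any fixed $k>0$. The error is thus small compared with the asymmetry itself. The kernel $\Phi$ is odd, positive on $(0,1)$ and independent of $f$. If $g_1$ exists,

$$S_{\rm hop}=-\frac{k_B^2}{e}\,T_0^{\frac2{d+1}}\,T^{\frac{d-1}{d+1}}\,[Bg_1+o(1)],\qquad B=\int_{-1}^1u\,\Phi\,\mathrm du .\tag{10}$$

For $d=1$, let $\theta=0.86033\ldots$ be the first positive root of $\theta\tan\theta=1$. Then

$$\lambda=2\theta^2,\qquad B=\frac{28\theta^4+17\theta^2+6}{96\,\theta^2(2+\theta^2)}=0.1742\ldots\tag{11}$$

For point sites,

$$S=-\frac{k_B^2}{e}\,T_0^{\frac2{d+1}}\,T^{\frac{d-1}{d+1}}\,\big[C_1(g_1+d\kappa)+C_2\kappa+o(1)\big],\tag{12}$$

$$C_1=\left\langle(u+v)\Big(u+\frac{\zeta(u)}{\psi(u)}\Big)\right\rangle,\qquad C_2=\langle(u+v)u\rangle .\tag{13}$$

The average is taken with the normalized weight $\psi(u)K_{d+2}(u,v)\psi(v)$. In three dimensions, $0<C_2\le C_1<0.093$. The rest of this section derives these statements.

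*Reduction to one bond.* Write $s:w=sw/(s+w)$ for two conductances in series. As the leak vanishes, the input conductance of a branch of the tree decreases to its conductance to infinity $W$. It satisfies $W=\sum_j c_j:W_j$, summed over the subbranches. A unit emf in bond $ij$ drives the current $W_i:c_{ij}:W_j$ through that same bond.

Fix all types, energies and tunneling exponents, and reveal the geometry outward from bond $ij$. The emf of each further bond has zero conditional mean. For point sites this follows from isotropy. For fibers, the emf is linear in the two offsets of the contact. The near offset averages to zero because the contact is uniform along the fiber. The far offset, averaged over rotations about the local tangent, is parallel to that tangent, and the two signs of the tangent are equally likely.

The superposition of these emfs converges in mean square, because they are uncorrelated, $c\,(\text{emf})^2$ is bounded, and a unit emf dissipates finite power. Only the bond's own emf survives the average, so

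$$\sigma=\tfrac12\sum Y_{ij}\,x_{ij}^2,\qquad \sigma S=\tfrac12\sum Y_{ij}\,x_{ij}h_{ij},\qquad Y_{ij}=\mathbb E[W_i:c_{ij}:W_j].\tag{14}$$

The sums are means per unit volume. By the Poisson property the two branches are independent, and each has the law of a whole tree started from its site.

*Scaled variables.* Give each site a label $\alpha=(u,m)$, where $u=E/\Delta$, and write $\bar\alpha=(-u,m)$. For $\beta=(v,m')$, let $\int\mathrm d\beta=\sum_{m'}P_{m'}\int\mathrm dv$. Point sites have a single type. Let $\Omega$ be the set of labels with $|u|\le2$. Superscripts $\pm$ denote even and odd parts under reversal of all labels in a function.

In units of $c_0e^{-\Lambda}$, a bond has conductance $c=e^{\Lambda(1-\eta)}$, where $\eta=\xi/\Lambda+\varepsilon(u,v)$. Since $\varepsilon\ge\max(|u|,|v|)$, every bond with $\eta\le2$ has both ends in $\Omega$. The bonds leaving $\alpha$ have intensity

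$$\nu(\alpha,\beta,\eta)=n(\alpha,\beta)\;d\,[\eta-\varepsilon(u,v)]^{d-1}\quad\text{for }\eta>\varepsilon(u,v),\tag{15}$$

and zero otherwise. For the mat, $n=\lambda l_ml_{m'}g(\Delta v)/g_0$, where $l_m=\ell_m/(\sum_jP_j\ell_j^2)^{1/2}$. For point sites, $n=\lambda(a/a_0)^dg(\Delta v)/g_0$, and we set $l_m=1$ and $\gamma=\Lambda^{-d}$.

In both cases $n$ is bounded. On $\Omega\times\Omega$ it tends uniformly to $n_0=\lambda l_ml_{m'}$, and $n^-=O(\gamma)$. The operator $\mathcal K$ with kernel $n_0K$ has the same nonzero spectrum as $\lambda K$. Its leading eigenfunction is $\hat\psi(\alpha)=l_m\psi(u)$, extended by zero for $|u|>1$.

Below, $C$ denotes constants independent of $\Lambda$, and estimates are uniform on $\Omega$. From $\int\nu\,\mathrm d\beta\le C\eta^d$ we obtain

$$\int_t^\infty\!\mathrm d\eta\int\mathrm d\beta\;\nu\,c\le Ce^{\Lambda(1-t)},\qquad0\le t\le2 .\tag{16}$$

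Additional powers of $\eta$ in the integrand change only $C$.

*The size of $W$.* Put $U(\alpha,\alpha')=\mathbb E[W_\alpha:W_{\alpha'}]$ for independent branches, and $A=\iint_{\Omega\times\Omega}U$. We claim that for each $0<\delta<1/2$,

$$\mathbb EW_\alpha\le C_\delta e^{\Lambda\delta},\qquad A\ge C_\delta^{-1}e^{-\Lambda\delta},\tag{17}$$

and that

$$\vartheta(\delta):=\limsup_{\Lambda\to\infty}\ \sup_\alpha\ \mathbb P(W_\alpha>e^{-\Lambda\delta})\longrightarrow0\quad\text{as }\delta\to0 .\tag{18}$$

The bonds with $\eta\le t$ form a branching process. By scaling, its limiting mean operator has norm $t^{d+1}$. For large $\Lambda$ it lies between two $\Lambda$-independent processes whose intensities are arbitrarily close to the limit.

For $t=1-\delta$, the cluster of the root has bounded mean size. Short-circuiting it bounds $W$ by the total conductance of the bonds leaving it. Eq. (16) then gives the first inequality.

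For $t=1+\delta$, choose the smaller process with norm $\mu>1$, and let $\psi_\mu$ be its leading eigenfunction. We use the standard flow construction [17]. Generation $N$ has mean size at most $C\mu^N$. The sum of $\mu^{-N}\psi_\mu$ over the generation-$N$ descendants of a site $j$ is a martingale whose increments have variance $O(\mu^{-N})$. It therefore has a mean-square limit $Z_j$.

The $Z_j$ form a flow whose strength has mean $\psi_\mu(\alpha)$. A site of generation $N$ has $\mathbb EZ_j^2\le C\mu^{-2N}$, so $\mathbb E\sum_jZ_j^2<\infty$. By Thomson's principle, this tree with unit conductances conducts to infinity with positive probability. Its actual conductances are at least $e^{-\Lambda\delta}$, which gives the second inequality.

For (18), take $t=1+2\delta$ and replace $n$ by $(1+\delta)n_0$. Let $\pi_N(\delta)$ be the supremum over $\alpha$ of the probability that this process reaches generation $N$. If the actual cluster stops earlier, $W$ is bounded by the total conductance of the bonds with $\eta>t$ attached to its first $N$ generations. This has mean at most $C_Ne^{-2\Lambda\delta}$, so Markov's inequality gives $\vartheta(\delta)\le\pi_N(\delta)$.

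At fixed $N$ we have $\pi_N(\delta)\to\pi_N(0)$. The critical survival probability obeys $\varrho=1-e^{-\mathcal K\varrho}$, and pairing with $\hat\psi$ forces $\varrho=0$. Since the kernel is bounded, $\pi_N(0)\to0$, and (18) follows.

By (17), $\ln A=o(\Lambda)$. In particular, **every quantity exponentially small in $\Lambda$ is $o(\gamma A)$**.

*Two exact identities.* Define $M_\alpha(s)=\mathbb E[s:W_\alpha]$. This function increases with $s$, while $M_\alpha(s)/s$ decreases. For fixed $s$ and $V$, elementary algebra gives

$$H_\beta:=\mathbb E\big[s:(V+c:W_\beta)-s:V\big]=\Big(\frac{s}{s+V}\Big)^2M_\beta\big(c:(s+V)\big).\tag{19}$$

It follows that

$$0\le H_\beta\le\min\{c,\,M_\beta(s)\},\qquad M_\beta(s)-H_\beta\le V+\frac{s\,\mathbb EW_\beta}{c}.\tag{20}$$

The last inequality uses $s:V\le V$ and $s:W-s:c:W\le sW/c$.

The variable $W_\alpha$ is a Poisson sum of jumps $c:W_\beta$. Let $V_t$ be a Poisson sum with jump intensity $t\mathcal N+(1-t)\mathcal N'$. Then

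$$\frac{\mathrm d}{\mathrm dt}\,\mathbb E[s:V_t]=\int(\mathcal N-\mathcal N')(\mathrm dw)\;\mathbb E[s:(V_t+w)-s:V_t].$$

For finite intensities this follows by differentiating the Poisson series. It extends to ours by truncation, because the sums have finite mean.

We interpolate first from $0$ to $W_\alpha$, and then from $W_{\bar\alpha}$ to $W_\alpha$. In the second case we substitute $\beta\to\bar\beta$ in the subtracted term. The results are

$$M_\alpha(s)=\mathbb E\iint\nu H\,\mathrm d\beta\,\mathrm d\eta,\qquad M^-_\alpha(s)=\mathbb E\iint(\nu^+H^-+\nu^-H^+)\,\mathrm d\beta\,\mathrm d\eta .\tag{21}$$

In each identity the expectation is over the corresponding $V=V_t$, with $t$ uniform on $(0,1)$. This $V$ is stochastically smaller than $W_\alpha+W_{\bar\alpha}$.

*Contraction of the odd part.* Fix $0<\delta_0<1$ with $(1+\delta_0)^{d+1}r_0<1$. Put $\tau=e^{-\Lambda\delta_0}$ and $G(s)=\int_\Omega M_\beta(s)\,\mathrm d\beta$. We show that for all $s$,

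$$M_\alpha(s)\le C[G(s)+\tau],\qquad|M_\alpha^-(s)|\le C[\gamma G(s)+\tau].\tag{22}$$

The first bound follows from (16), (20) and (21). It implies that

$$D(\alpha)=\sup_s\frac{|M^-_\alpha(s)|}{\gamma G(s)+\tau}$$

is bounded for each $\Lambda$. Since $G$ increases and $G/s$ decreases, (19) gives $|H^-_\beta|\le D(\beta)[\gamma G(s)+\tau]$.

In the second identity of (21), the range $\eta>1+\delta_0$ contributes $O(\tau)$. The rest of the term $\nu^-H^+$ contributes $O(\gamma G)$. We fold the remaining term onto $v>0$, using that $H^-$ is odd. For $u>0$ this gives

$$D(\alpha)\le C+\int_{\Omega,\,v>0}J(\alpha,\beta)\,D(\beta)\,\mathrm d\beta,\tag{23}$$

$$\begin{aligned}J&=\int_0^{1+\delta_0}|\nu^+(\alpha,\beta,\eta)-\nu^+(\alpha,\bar\beta,\eta)|\,\mathrm d\eta\\&=n_0\left\{[1+\delta_0-\varepsilon(u,v)]_+^d-[1+\delta_0-\varepsilon(u,-v)]_+^d\right\}+o(1).\end{aligned}$$

The last equality uses $d\ge1$ and $\varepsilon(u,v)\le\varepsilon(u,-v)$. The norm of $J$ tends to $(1+\delta_0)^{d+1}r_0<1$. Hence $D$ is bounded in $L^2$ uniformly in $\Lambda$, and (23) then bounds it pointwise. This proves (22).

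By the symmetry of $U$ and the first bound,

$$\mathbb E\,G(W_{\alpha'})=\int_\Omega\mathbb E\,M_{\alpha'}(W_\beta)\,\mathrm d\beta\le CA .$$

Now $Y(\alpha,\alpha',\eta)=\mathbb E\,M_\alpha(c:W_{\alpha'})$. Reversing one label at a time, we obtain for every $\eta$

$$Y\le CA,\qquad|Y^-|\le C\gamma A,\qquad Y\le c.\tag{24}$$

*Factorization.* In (21), set $s=W_{\alpha'}$, independent of $V$, and average. We wish to replace $H_\beta$ by $M_\beta(s)$ for $\eta<1$ and by zero for $\eta>1$. For a fixed small $\delta$, the error has three parts.

1. The range $\eta>1+\delta$ is exponentially small, by (16) and (20).
2. The part with $|\eta-1|\le\delta$, or with $\eta<1-\delta$ and $V>2e^{-\Lambda\delta}$, is controlled by (18) and (22). It contributes at most $C[\delta+\vartheta(\delta)+o(1)]A$ to the first identity and $\gamma$ times this to the second. Here $C$ is independent of $\delta$.
3. In the remainder, (20) bounds the error by $e^{-\Lambda\delta}(2+\mathbb EW_{\alpha'}\,\mathbb EW_\beta)$. This is exponentially small, by (17) with $\delta/4$ in place of $\delta$.

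Let $\Lambda\to\infty$ and then $\delta\to0$. With $Q(\alpha,\alpha')=\mathbb E\,M^-_\alpha(W_{\alpha'})$, and with $\mathcal K$ acting on the first argument, we find

$$U=\mathcal KU+o(A),\qquad Q=\mathcal KQ+\int n^-K\,(U-Q)(\beta,\alpha')\,\mathrm d\beta+o(\gamma A).\tag{25}$$

The operator $1-\mathcal K$ has a bounded inverse on the complement of $\hat\psi$. This also holds in the supremum norm, because the kernel is bounded. The first equation and the symmetry of $U$ therefore give $U=A'[\hat\psi(\alpha)\hat\psi(\alpha')+o(1)]$, where $A'=A/(\int\hat\psi)^2$.

Since $Q=O(\gamma A)$ and $Q$ is odd in $\alpha$, the second equation gives $Q=A'[\hat\chi(\alpha)\hat\psi(\alpha')+o(\gamma)]$. Here $\hat\chi$ is the odd solution of

$$\hat\chi=\mathcal K\hat\chi+\int n^-K\hat\psi\,\mathrm d\beta .\tag{26}$$

Finally, $U^-=Q(\alpha,\alpha')+Q(\alpha',\bar\alpha)$, and $0\le U-Y\le\mathbb EW_\alpha\,\mathbb EW_{\alpha'}/c$. For $\eta\le1-\delta$ we conclude that

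$$\begin{aligned}Y^+&=A'\,[\hat\psi(\alpha)\hat\psi(\alpha')+o(1)],\\ Y^-&=A'\,[\hat\chi(\alpha)\hat\psi(\alpha')+\hat\psi(\alpha)\hat\chi(\alpha')+o(\gamma)].\end{aligned}\tag{27}$$

By (16) and (24), we may use (27) for all $\eta<1$ in the integrals (14) and drop $\eta>1$, with the same accuracy. Mott's law follows from $\ln A=o(\Lambda)$.

*Thermopower of the mat.* Here $n^-=n_0\,\omega(\Delta v)$. Hence $\hat\chi=l_m\chi$, where $\chi=\lambda K(\chi+\omega\psi)$. Multiply (27) by the density of bonds and integrate over $\eta$. The resulting weight is proportional to

$$P_ml_m^2\,P_{m'}l_{m'}^2\,K(u,v)\big[\psi(u)\psi(v)+(\chi+\omega\psi)(u)\,\psi(v)+\psi(u)\,(\chi+\omega\psi)(v)\big],$$

with an even error $o(1)$ and an odd error $o(\gamma)$.

The offsets satisfy $\mathbb E\rho_i^2=R_m^2/3$ and $\mathbb E\rho_i\rho_j=0$. The first two terms of (4) therefore give the first two terms of (8).

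In this weight the types are independent of the energies and symmetric between the two ends. Thus $L_{ij}x_{ij}$ averages to half of $x_{ij}^2$ for every $f$. The last term of (4) then gives $S_{\rm hop}=-(\Delta/eT)[\bar u+o(\gamma)]$, where $\bar u$ is the mean of $u$:

$$\bar u=\frac{\int u\psi\,(\omega\psi+2\chi)}{\int\psi^2}.$$

The symmetry of $K$ implies $\int u\psi\chi=\int\omega\psi\zeta$. This proves (9) and (10).

*Thermopower of point sites.* Now $n^-=\lambda\Delta[g_1v+d\kappa(u+v)/2]+o(\Delta)$, and (26) gives

$$\hat\chi/\Delta=(g_1+d\kappa)\zeta+\tfrac12d\kappa\,u\psi+o(1).$$

The mean of $x_{ij}^2$ is proportional to $a^2\xi^2$. Integration over $\eta$ therefore multiplies (27) by $g(\Delta u)g(\Delta v)\,a^{d+2}K_{d+2}$. The even part of the weight tends to $\psi K_{d+2}\psi$. The odd part is, to within $o(\Delta)$, this weight multiplied by

$$\Delta\Big[(g_1+d\kappa)\Big(u+\frac{\zeta(u)}{\psi(u)}\Big)+\kappa u\Big]+(u\to v).$$

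Averaging $-\Delta(u+v)/2eT$ gives (12) and (13).

*The constants for $d=1$.* Differentiating (6) on $(0,1)$ gives

$$\psi''(u)=\lambda[\psi(1-u)-\psi(u)],\qquad\psi(1)=0,\qquad\psi'(1)=-\lambda\int_0^1\psi,$$

$$\zeta''(u)=-\lambda\big[\zeta(u)+\zeta(1-u)+u\psi(u)+(1-u)\psi(1-u)\big],\qquad\zeta(0)=\zeta(1)=0 .$$

With $y=\theta(2u-1)$, $\lambda=2\theta^2$ and $\theta\tan\theta=1$, the solutions are

$$\psi=\sin\theta-\sin y,\qquad\zeta=\frac{(3+\theta^2-y^2)\cos y+y\sin y}{8\theta}-\frac{\sin\theta}2 .$$

This $\psi$ is positive, so it is the leading eigenfunction. In units of $\sin^2\theta$, the required integrals are

$$\int_0^1\psi^2=\frac{2+\theta^2}2,\quad\int_0^1u^2\psi^2=\frac{8\theta^4+57\theta^2-42}{48\theta^2},\quad\int_0^1u\psi\zeta=\frac{174-211\theta^2-4\theta^4}{384\theta^2}.$$

They combine to give (11).

*The bound for $d=3$.* For $0<u<1$ and $t=1-u$, write $K_q\psi=I_0+I_1+I_2$, where

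$$I_0=t^q\!\int_0^u\!\psi(v)\,\mathrm dv,\qquad I_1=\int_u^1(1-v)^q\psi(v)\,\mathrm dv,\qquad I_2=\int_0^t(t-v)^q\psi(v)\,\mathrm dv .$$

Differentiation gives $-t(K_q\psi)'\ge q(I_0+I_2)$, so $\psi$ decreases. Consequently $I_2\ge I_1$ and $I_0\ge(q+1)uI_1/t$. For $q\ge3$ this yields $I_1/K_q\psi\le t/[2(1+u)]$, and hence $K_q\psi/[t^q(1+u)^{q/2}]$ decreases.

The density of $u$ in (13) is proportional to $(K_3\psi)(K_5\psi)$. Therefore

$$\langle u^2\rangle\le\frac{\int_0^1u^2(1-u)^8(1+u)^4\,\mathrm du}{\int_0^1(1-u)^8(1+u)^4\,\mathrm du}<0.031 .$$

Next, $K_q(u,\cdot)$ is a positive mixture of indicators of the intervals $(u-z,z)$ with $z>u$. Each is centered at $u/2$. Since $\psi$ is even and decreases in $|v|$, we have $0\le K_q(v\psi)(u)\le(u/2)K_q\psi(u)$. Iterating (6) gives $0\le\zeta\le u\psi$. Also, the conditional mean of $u+v$ in (13) lies between $u$ and $3u/2$. Thus

$$0<\langle u^2\rangle\le C_2\le C_1\le3\langle u^2\rangle<0.093 .\tag{28}$$

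For orientation only, a hand estimate with $\psi\propto(1-|u|)^3$ and $\zeta\propto u\psi$ gives $C_1\approx0.04$, $C_2\approx0.03$ and $B\approx0.05$. None of the results depends on this estimate.

## 4. Discussion

Eq. (8) replaces the series formula used in [1]. For an open helix of radius $r$ and pitch angle $\varphi$ with a whole number of turns, $R^2=r^2+\ell^2\sin^2\varphi/12$. The contribution of each type of spiral is therefore fixed by its abundance and shape. For long fibers, $w_m\propto P_m\ell_m^4\sin^2\varphi_m$.

A small thermal resistance of the contacts does not by itself make the thermopower metallic, since $S_{\rm hop}$ is unchanged at $f=1$. An electron carries the energy $E_i$ from the contact where it enters a fiber to the contact where it leaves. This energy is thus exposed to the temperature drop along the fiber.

For $d=3$, metallic intrinsic terms and smooth $g$, the leading terms of (8) are $S=s_1T+s_2T^{1/2}$. This is the form fitted to conducting polymers [2], now with both coefficients determined. In particular, $s_2=-Bk_B^2T_0^{1/2}g_1/e$. When the two coefficients have opposite signs, this form vanishes at $T=(s_2/s_1)^2$. A sign change therefore does not require several types of fiber.

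Eq. (9) also shows when Mott conduction is compatible with a linear thermopower. If $\omega(E)$ is asymptotically proportional to $|E|^p\,\mathrm{sgn}\,E$ with $p>0$, then

$$S_{\rm hop}\propto T^{(dp-1)/(d+1)},\tag{29}$$

and the coefficient is nonzero because $\Phi>0$ on $(0,1)$. Power-law asymmetries were considered within the percolation rule in [9]. For $d=3$, the hopping term is $O(T)$ exactly when $p\ge5/3$. A flat density of states, as expected for charging thresholds with uniformly random offsets, makes it smaller than any power of $T$. In this model, linearity thus reflects electron-hole symmetry of the levels.

The percolation rule [7,9,10] makes no reference to loops, so it can be tested on our network. It gives the coefficient of $g_1$ as the mean of $(u+v)^2/2$ with weight $K_d$. The region $\varepsilon<t$ has area $3t^2$, and the integral of $(u+v)^2$ over it is $5t^4/2$. The rule therefore predicts $5/[(d+3)(d+4)]$.

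For $d=1$ this is $1/4$, as in [10], whereas the exact value for the mat is $0.1742$. For point sites with $d=3$ it is $5/42=0.119$, which (28) excludes. Eq. (27) shows why the rule fails. A bond matters only insofar as both ends connect to distant parts of the network, and this is measured by $\psi$ rather than by the local number of bonds.

The exponent given by the rule is nevertheless correct here. By (12), an energy-dependent localization length contributes at the same order as the density of states. Unless the two contributions cancel, it does not produce the $T^{d/(d+1)}$ law of [11] in this network.

Our results have definite limits. They are asymptotic for $T\ll T_0$, neglect Coulomb interactions between sites, and treat the lattice temperature as prescribed. For point sites the tree is a mean-field model, and we have not proved (12) in the presence of loops. We have not fitted the data of [1]. In particular, the fivefold rise of $|S|$ reported between 40 and 15 K is not explained, since a term of the form (29) with $d=3$ grows by less than $(40/15)^{1/4}\approx1.28$ over that range.

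## 5. Conclusions

We have obtained the exact low-temperature thermopower of a loop-free hopping network. For a fiber mat, it consists of a geometrically weighted Kohler average and a hopping term that is independent of the thermal weight of the contacts. Mott's $T^{-1/4}$ law coexists with a linear thermopower when the levels are sufficiently symmetric about the Fermi energy. For a generic smooth density of states the hopping term follows $T^{(d-1)/(d+1)}$, with a coefficient that differs from that of the percolation rule.
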